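\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[On virtual asymmetry of moduli spaces]{On virtual asymmetry of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


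\begin{abstract}
We prove that for each $g\geq 3$, every finite group is the full isometry group of a finite manifold cover of the moduli space of genus $g$ curves, and that this cover can be chosen above any given congruence cover. In group-theoretic terms, every congruence subgroup of the mapping class group has a finite index subgroup with any prescribed finite outer automorphism group. The same holds for $\Out(F_n)$ with $n\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\pi$ is either the fundamental group of a closed orientable surface of genus $g\geq 3$, or a free group $F_n$ of rank $n\geq 3$. We write $\Lambda=\Out(\pi)$. In the surface case, $\Lambda$ is the extended mapping class group, and $\Lambda^+=\Mod_g$ denotes its orientation preserving subgroup. In the free case, $\Lambda^+$ denotes the subgroup acting on $H_1(\pi;\Z)$ with determinant $1$.

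A manifold with a geometric structure is called \emph{asymmetric} if its isometry group is trivial. A classical problem asks whether a given geometry has asymmetric manifolds and, more generally, which finite groups are the full isometry groups of its manifolds. For hyperbolic geometry, all finite groups occur. This is due to Greenberg \cite{Gre} in dimension $2$ and to Kojima \cite{Koj} in dimension $3$. In arbitrary dimension, Long and Reid \cite{LR} treated the trivial group, and Belolipetsky and Lubotzky \cite{BL} treated all finite groups. Recently Belolipetsky and Cheetham-West \cite{BC} obtained arithmetic examples.

We consider this problem for the Teichm\"uller space $\mathcal{T}_g$. Here the finite volume manifolds are the finite covers $\mathcal{T}_g/\Gamma$ of the moduli space $\mathcal{M}_g$, so there is only one commensurability class to choose from. By theorems of Royden \cite{Roy} and Ivanov \cite{Iva}, the isometry group of $\mathcal{T}_g/\Gamma$ is the finite group
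$$N_\Lambda(\Gamma)/\Gamma\cong \Out(\Gamma).$$
The corresponding formula for $\Out(\Gamma)$ holds in $\Out(F_n)$ by \cite{FH} and \cite{HW}. Masbaum and Reid \cite{MR} showed that every finite group is a quotient of a finite index subgroup of $\Mod_g$. Hence every finite group is \emph{contained} in the isometry group of some finite cover. The difficulty is to rule out further symmetries, and we know of no earlier example of an asymmetric manifold cover of $\mathcal{M}_g$.

For a finite index characteristic subgroup $K<\pi$, let $\Lambda(K)$ be the kernel of $\Lambda\to\Out(\pi/K)$. A subgroup of $\Lambda$ containing some $\Lambda(K)$ is a \emph{congruence subgroup}, and a cover of $\mathcal{M}_g$ given by a congruence subgroup of $\Mod_g$ is a \emph{congruence cover}. Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma_0<\Lambda$ be a congruence subgroup and let $F$ be a finite group. Then $\Gamma_0$ contains infinitely many pairwise non-isomorphic, torsion-free, finite index subgroups $\Gamma<\Lambda^+$ such that
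$$\Out(\Gamma)\cong N_\Lambda(\Gamma)/\Gamma\cong F \quad\text{and}\quad N_\Lambda(\Gamma)<\Lambda^+.$$
\end{theorem}

The proof of Theorem \ref{main} has two parts. The main one is the case of the trivial group, where we show that every congruence subgroup contains a congruence subgroup equal to its own normalizer. It occupies Sections \ref{monolithic} and \ref{trivial}. In Section \ref{general} we pass to an arbitrary finite group, and deduce the solution of the problem for Teichm\"uller space.

\begin{theorem}\label{main2}
Let $g\geq 3$, let $M$ be a congruence cover of $\mathcal{M}_g$, and let $F$ be a finite group. Then $M$ has infinitely many finite manifold covers $\widetilde{M}$ for which each of the following groups is isomorphic to $F$:
\begin{enumerate}
\item the isometry group of the Teichm\"uller metric on $\widetilde{M}$,
\item the isometry group of the Weil--Petersson metric on $\widetilde{M}$,
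\item the group of holomorphic automorphisms of $\widetilde{M}$.
\end{enumerate}
Moreover, $\widetilde{M}$ has no anti-holomorphic automorphism, so it cannot be defined over $\mathbb{R}$.
\end{theorem}

To force a symmetry to be trivial, we find many finite quotients of one congruence subgroup, each detecting a twist along a loop of $\pi$, and we label these quotients by different primes so that no symmetry can exchange them. The quotients come from the homology of finite covers, that is, from the representations studied by Looijenga \cite{Loo} and by Grunewald and Lubotzky \cite{GL}. We do not use their theorems on the images, since a single copy of $\SL_2(\F_\ell)$ is enough for us. Recognizing loops and automorphisms through the homology of finite covers is an idea that appears in the work of Jarden \cite{Jar} and of Boggi and Zalesskii \cite{BZ}. The deep results that we quote are the rigidity theorems above, the finite simple quotients found by Masbaum and Reid \cite{MR} and by Gilman \cite{Gil}, and a theorem of Entin and Tsang \cite{ET} on subgroups of symmetric groups.

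We do not prove Theorem \ref{main} for arbitrary finite index subgroups $\Gamma_0$, although this follows whenever $\Lambda$ has the congruence subgroup property. Section \ref{arithmetic} explains what such an extension would imply. It also shows that Theorem \ref{main} fails for $\SL_n(\Z)$, $n\geq 3$, even when $F$ is trivial.

\section{Preliminary}\label{preliminary}

We use \cite{FM} as a general reference for mapping class groups. The following rigidity theorem is due to Ivanov \cite{Iva} in the surface case, to Farb and Handel \cite{FH} for $F_n$ with $n\geq 4$, and to Horbez and Wade \cite{HW} for all $n\geq3$.

\begin{theorem}\label{rigidity}
Every isomorphism between finite index subgroups of $\Lambda$ is the restriction of conjugation by a unique element of $\Lambda$.
\end{theorem}

So $\Out(\Gamma)\cong N_\Lambda(\Gamma)/\Gamma$ for every finite index subgroup $\Gamma<\Lambda$, and isomorphic finite index subgroups have the same index. Recall also that the kernel of the action of $\Lambda$ on $H_1(\pi;\Z/3)$ is a torsion-free congruence subgroup contained in $\Lambda^+$.

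We fix generators $a_1,\dots,a_d$ of $\pi$, which form a basis of $H_1(\pi;\Z)$. In the free case, $d=n$ and they are a free basis. In the surface case, $d=2g$, and we view the surface as a regular $4g$-gon with opposite sides identified. The base point is the center, and the $a_i$ are the segments joining midpoints of opposite sides. These are non-separating simple loops, and any two of them cross once, at the base point. In both cases $d\geq 3$.

\begin{definition}
Let $N\geq 2$. A finite index characteristic subgroup $K<\pi$ has \emph{level} $N$ if $\pi^N\subset K\subset[\pi,\pi]\pi^N$, where $\pi^N$ is the subgroup generated by all $N$-th powers.
\end{definition}

Suppose $K$ has level $N$, and let $P=\pi/K$. Since $P$ maps onto $H_1(\pi;\Z/N)$, each $a_i$ has order $N$ in $P$. For the same reason, if $i,j,k$ are distinct, then
\begin{equation}\label{independent}
a_i^sa_j^ta_k^u=1\text{ in }P\quad\Longrightarrow\quad s\equiv t\equiv u\equiv 0 \pmod N.
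\end{equation}
The group $P$ acts on $H_1(K;\Z)$ by conjugation, and $\varphi(hz)=\varphi(h)\varphi(z)$ for $\varphi\in\Aut(\pi)$, $h\in P$ and $z\in H_1(K;\Z)$. Let $v_i\in H_1(K;\Z)$ be the class of $a_i^N$. It is fixed by $a_i$.

\begin{lemma}\label{twist}
For $i\neq j$, there exist $\sigma_{ij}\in\Aut(\pi)$, a homomorphism $\delta_{ij}:H_1(K;\Z)\to\Z$ and a sign $\epsilon_{ij}=\pm1$ with the following properties.
\begin{enumerate}
\item $\delta_{ij}(a_iz)=\delta_{ij}(z)$ for all $z$, and $\delta_{ij}(hv_i)=0$ for all $h\in P$.
\item $\delta_{ij}(hv_j)=\epsilon_{ij}$ if $h\in\gen{a_i}\gen{a_j}$, and $\delta_{ij}(hv_j)=0$ otherwise.
\item $\sigma_{ij}$ acts trivially on $P$, and acts on $H_1(K;\Z)$ by
$$z\mapsto z+\sum_{h\in P/\gen{a_i}}\delta_{ij}(h^{-1}z)\,hv_i.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In the free case, let $\sigma_{ij}$ send $a_j$ to $a_ja_i^N$ and fix the other generators. We identify $H_1(K;\Z)$ with the group of $1$-cycles in the Cayley graph of $P$. Let $\delta_{ij}(z)$ be the sum of the coefficients in $z$ of the $a_j$-edges that end in $\gen{a_i}$. Then (1) is clear. The map $\sigma_{ij}$ adds the cycle $hv_i$ to each $a_j$-edge that ends in $h\gen{a_i}$, which gives (3). The cycle $hv_j$ passes once through each vertex of $h\gen{a_j}$. By (\ref{independent}), this coset meets $\gen{a_i}$ in at most one point, so (2) holds with $\epsilon_{ij}=1$.

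In the surface case, let $\sigma_{ij}$ be the $N$-th power of the Dehn twist along a parallel copy of $a_i$ that misses the base point. In the cover given by $K$, every component of the preimage of $a_i$ has degree $N$, and these disjoint curves represent the classes $hv_i$. So $\sigma_{ij}$ lifts to the product of the Dehn twists along them, which fixes the fiber over the base point. Thus (1) and (3) hold if $\delta_{ij}$ is the algebraic intersection number with $v_i$, taken with the appropriate sign. The curves representing $v_i$ and $hv_j$ cross exactly at the points of $\gen{a_i}\cap h\gen{a_j}$ in the fiber over the base point. There is at most one such point, and the sign of the crossing does not depend on $h$. This gives (2).
\end{proof}

Now let $p$ be a prime not dividing $N$. We keep the notation $v_i$ for the classes in $H_1(K;\F_p)$. Let $L_i$ be the line spanned by $v_i$, and let $U_{ij}=L_i+L_j$. The natural map $H_1(K;\F_p)\to H_1(\pi;\F_p)$ is $P$-invariant and sends $v_i$ to $Na_i$, so it is injective on $U_{ij}$.

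\begin{lemma}\label{stabilizer}
If $i\neq j$, $h\in P$ and $hv_i\in U_{ij}$, then $h\in\gen{a_i}$. In particular, the stabilizer of $L_i$ in $P$ is $\gen{a_i}$.
\end{lemma}

\begin{proof}
The vectors $hv_i$ and $v_i$ have the same image in $H_1(\pi;\F_p)$, so they are equal. For each $k\neq i$ we get $\delta_{ki}(hv_i)\equiv\epsilon_{ki}\pmod p$, hence $h\in\gen{a_k}\gen{a_i}$. We use this for two values of $k$ and apply (\ref{independent}).
\end{proof}

\section{A construction of self-normalizing subgroups}\label{monolithic}

We call a finite group \emph{monolithic} if it has a unique minimal normal subgroup and this subgroup is non-abelian. The next lemma holds for any group $\Lambda$.

\begin{lemma}\label{selfnormalizing}
Let $\Delta$ be a finite index normal subgroup of $\Lambda$, and let $C_1,\dots,C_s$ be finite index normal subgroups of $\Delta$. Suppose that
\begin{enumerate}
\item each $\Delta/C_k$ is monolithic,
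\item for $k\neq l$, no $\Lambda$-conjugate of $C_k$ is contained in $C_l$.
\end{enumerate}
Let $D$ be the intersection of all $\Lambda$-conjugates of $C_1,\dots,C_s$. Then there is a subgroup $H<\Lambda$ containing $D$, such that $H$ normalizes every $C_k$ and $N_\Lambda(H)=H$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the finite set of all $\Lambda$-conjugates of the $C_k$. Conjugates of the same $C_k$ have the same index, so by (2) no member of $\mathcal{C}$ contains another one. For $C\in\mathcal{C}$, let $S_C$ be the minimal normal subgroup of $\Delta/C$. It is a product of non-abelian simple groups, and in particular it is perfect.

Let $J_C$ be the intersection of $\Delta$ and all members of $\mathcal{C}\setminus\{C\}$. Each of these groups has non-trivial normal image in $\Delta/C$, so its image contains $S_C$. Their iterated commutator lies in $J_C$, so the image of $J_C$ also contains $S_C$. Since $J_C\cap C=D$, the group $J_C/D$ embeds in $\Delta/C$. Let $M_C<J_C/D$ be the preimage of $S_C$.

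Thus $M_C$ is a normal subgroup of $\Delta/D$. It maps isomorphically to $S_C$, and trivially to $\Delta/C'$ for $C'\neq C$. So the groups $M_C$ generate their direct product, and $\Lambda/D$ permutes them in the same way as it permutes $\mathcal{C}$.

For each $k$, choose a non-trivial Sylow subgroup $R_k$ of $M_{C_k}$. It is not normal in $M_{C_k}$. Let $\overline{H}<\Lambda/D$ consist of the elements that normalize every $R_k$. Such an element normalizes $M_{C_k}$, hence $C_k$. We have
$$\overline{H}\cap M_C=\begin{cases}N_{M_C}(R_k)\neq M_C&\text{if }C=C_k,\\ M_C&\text{if }C\notin\{C_1,\dots,C_s\}.\end{cases}$$

Suppose that $x\in\Lambda/D$ normalizes $\overline{H}$. By this formula, $x$ permutes $C_1,\dots,C_s$. They are pairwise non-conjugate, so $x$ fixes each of them. Then $x$ normalizes $N_{M_{C_k}}(R_k)$, and therefore also its normal Sylow subgroup $R_k$. So $x\in\overline{H}$, and we take $H$ to be the preimage of $\overline{H}$ in $\Lambda$.
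\end{proof}

\section{The case of the trivial group}\label{trivial}

The goal of this section is the following result.

\begin{proposition}\label{trivialtheorem}
Every congruence subgroup of $\Lambda$ contains a congruence subgroup $H$ with $N_\Lambda(H)=H$.
\end{proposition}

\begin{proof}
Suppose that the given subgroup contains $\Lambda(K_0)$. Let $m\geq3$ be a multiple of the exponent of $\pi/K_0$. Choose a prime $q\equiv1\pmod m$, and let $\Aff(\F_q)$ be the group of maps $z\mapsto \alpha z+\beta$ with $\alpha\in\F_q^\times$ and $\beta\in\F_q$. Let $K_0'$ be the intersection of $K_0$ with the kernels of all homomorphisms $\pi\to\Aff(\F_q)$. Let $N$ be a common multiple of $m$ and the exponent of $\pi/K_0'$. Then
$$K=K_0'\cap[\pi,\pi]\pi^N$$
has level $N$, and we put $P=\pi/K$.

Let $E<\Lambda$ be the subgroup of classes that have a representative preserving each of the subgroups $\gen{a_1},\dots,\gen{a_d}$ of $P$. It contains $\Lambda(K)$. Let $E_0$ be the intersection of all conjugates of $E$. We will find $H$ inside $E_0$, which suffices by the first step.

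\medskip
{\bf Step I}. We claim that $E_0\subset\Lambda(K_0)$.

Call an element of $\pi$ \emph{primitive} if it lies in the $\Aut(\pi)$-orbit of $a_1^{\pm 1}$. Let $\varphi$ represent an element of $E_0$. Since $E_0$ is normal in $\Lambda$, the elements $y$ and $\varphi(y)$ generate conjugate subgroups of $P$ for every primitive $y$. Hence
\begin{equation}\label{orders}
\psi(y)\text{ and }\psi\varphi(y)\text{ have the same order}
\end{equation}
for every primitive $y$ and every homomorphism $\psi:\pi\to\Aff(\F_q)$.

In this step only, we use a standard generating set of $\pi$. This is a free basis $s_1,\dots,s_n$ in the free case, and a system $s_1,t_1,\dots,s_g,t_g$ with $\prod[s_i,t_i]=1$ in the surface case. All these generators are primitive. Let $\theta:\pi\to\gen{s_1,s_2}\cong F_2$ be the retraction that kills the remaining generators.

Every $w\in F_2$ equals $\theta(y)$ for some primitive $y$. In the free case we take $y=s_3w$. In the surface case, every automorphism of the free group $\pi/\langle\!\langle t_1,\dots,t_g\rangle\!\rangle$ is induced by a homeomorphism of the handlebody \cite{Gri}. We apply such a homeomorphism inducing $s_3\mapsto s_3w$ to the loop $s_3$.

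Let $\zeta\in\F_q^\times$ have order $m$. Define $\psi:\pi\to\Aff(\F_q)$, factoring through $\theta$, by
$$\psi(s_1)(z)=\zeta z,\qquad\psi(s_2)(z)=z+1.$$
By (\ref{orders}), $\psi\varphi$ also factors through $\theta$, and $\psi\varphi(s_2)$ is a translation by some $\beta\neq0$. Let $\zeta'$ be the linear coefficient of $\psi\varphi(s_1)$. Choose an integer $b$ that reduces to $\zeta$ modulo $q$, and a primitive $y$ with $\theta(y)=s_1s_2s_1^{-1}s_2^{-b}$. Then $\psi(y)=1$, while $\psi\varphi(y)$ is the translation by $(\zeta'-\zeta)\beta$. So (\ref{orders}) gives $\zeta'=\zeta$.

We have shown that every element of $E_0$ fixes the class in $H^1(\pi;\Z/m)$ dual to $s_1$. The $\Lambda$-orbit of this class generates $H^1(\pi;\Z/m)$, and $E_0$ is normal. So $E_0$ acts trivially on $H_1(\pi;\Z/m)$.

Finally, an element of $E_0$ has a representative $\varphi$ with $\varphi(a_i)=a_i^{\lambda_i}$ in $P$ for all $i$. Since $m$ divides $N$, we get $\lambda_i\equiv1\pmod m$. Thus $\varphi$ acts trivially on $\pi/K_0$, and the claim holds.

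\medskip
We now set up the next two steps. Fix a prime $p>3|P|$, and let
$$K_1=[K,K]K^p,\qquad P_1=\pi/K_1,\qquad A=K/K_1=H_1(K;\F_p).$$
Then $K_1$ has level $Np$, and $A$ is a normal subgroup of $P_1$ with quotient $P$. The vectors $v_i\in A$ and the subspaces $L_i,U_{ij}\subset A$ are as in Section \ref{preliminary}. We say that $\chi\in\Hom(A,\F_p)$ is \emph{$(i,j)$-admissible} if for all $h\in P$,
$$\chi(hv_i)=0\iff h\in\gen{a_i},\qquad\chi(hv_j)=0\iff h\in\gen{a_j}.$$

Let $\widetilde{\Delta}$ be the kernel of $\Aut(\pi)\to\Aut(P_1)$. Its image in $\Lambda$ is $\Delta=\Lambda(K_1)$. For a prime $\ell\equiv1\pmod p$, let $V=H_1(K_1;\F_\ell)$. The actions of $\widetilde{\Delta}$ and $P_1$ on $V$ commute. Let $\Delta_\ell$ be the image in $\Lambda$ of the kernel of $\widetilde{\Delta}\to\operatorname{GL}(V)$. It is a normal subgroup of $\Lambda$.

Fix an embedding $\omega:\F_p\to\F_\ell^\times$. For $\chi\in\Hom(A,\F_p)$, let $V_\chi\subset V$ be the subspace on which $A$ acts by the character $\omega\chi$. It is the image of the projection
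$$e_\chi=\frac{1}{|A|}\sum_{u\in A}\omega(\chi(u))^{-1}u,$$
and it carries a representation $\rho_\chi:\widetilde{\Delta}\to\operatorname{GL}(V_\chi)$. Any $\varphi\in\Aut(\pi)$ maps $V_{\chi\varphi}$ onto $V_\chi$, so
\begin{equation}\label{kernels}
\ker\rho_{\chi\varphi}=\varphi^{-1}(\ker\rho_\chi)\varphi.
\end{equation}
Let $\sigma_{ij}\in\widetilde{\Delta}$ and $\delta_{ij}$ be given by Lemma \ref{twist} \emph{applied to $K_1$}, and put $\kappa_{ij}=[\sigma_{ij},\sigma_{ji}]$. None of these depends on $\ell$.

\medskip
{\bf Step II}. We claim that the following hold for $i\neq j$.
\begin{itemize}
\item[(a)] $\sigma_{ij}^\ell$ acts trivially on $V$.
\item[(b)] If $\rho_\chi(\kappa_{ij})\neq1$, then $\chi$ vanishes on $hU_{ij}$ for some $h\in P$.
\item[(c)] If $\chi$ is $(i,j)$-admissible, then $\rho_\chi(\kappa_{ij})$ lies outside the solvable radical of $\rho_\chi(\widetilde{\Delta})$.
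\end{itemize}

Let $w_i\in V$ be the class of $a_i^{Np}$. Write the actions of $\sigma_{ij}$ and $\sigma_{ji}$ on $V$ as $1+X$ and $1+X'$. By Lemma \ref{twist} (1) and (3) we have $X^2=0$, which proves (a).

For $h\in P_1$, the vector $hw_i$ is fixed by the element $ha_i^Nh^{-1}=hv_i$ of $A$. So $e_\chi hw_i=0$ unless $\chi(hv_i)=0$. For $z\in V_\chi$ we have $Xz=e_\chi Xz$, and hence
\begin{equation}\label{X}
Xz=\sum_{\substack{h\in P_1/\gen{a_i}\\ \chi(hv_i)=0}}\delta_{ij}(h^{-1}z)\,e_\chi hw_i.
\end{equation}
The same formula holds for $X'$, with $i$ and $j$ exchanged.

Suppose that $XX'\neq0$ on $V_\chi$. Then there are $h,h'\in P_1$ with
$$\chi(hv_i)=\chi(h'v_j)=0\quad\text{and}\quad\delta_{ij}(h^{-1}e_\chi h'w_j)\neq0.$$
By Lemma \ref{twist} (2), $h^{-1}uh'\in\gen{a_i}\gen{a_j}$ for some $u\in A$. So the images of the cosets $h\gen{a_i}$ and $h'\gen{a_j}$ in $P$ have a common element $h''$, and $\chi$ vanishes on $h''U_{ij}$. The same conclusion follows if $X'X\neq0$ on $V_\chi$. If both products vanish on $V_\chi$, then $\rho_\chi(\kappa_{ij})=1$. This proves (b).

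Now let $\chi$ be $(i,j)$-admissible, and put $f=e_\chi w_i$ and $f'=e_\chi w_j$. The cosets that appear in (\ref{X}) are the $|A|/p$ cosets $u\gen{a_i}$ with $u\in A$, and each of them contributes $\delta_{ij}(z)f$. So
$$Xz=\frac{|A|}{p}\,\delta_{ij}(z)f\qquad\text{for }z\in V_\chi.$$
We have $\delta_{ij}(f)=0$ by Lemma \ref{twist} (1). By (\ref{independent}), the intersection of $A$ with $\gen{a_i}\gen{a_j}\subset P_1$ is $U_{ij}$. It has $p^2$ elements, and $\chi$ vanishes on it. So Lemma \ref{twist} (2) gives $\delta_{ij}(f')=\pm p^2/|A|$. Together with the symmetric computation, we obtain
$$Xf=0,\qquad Xf'=\pm pf,\qquad X'f=\pm pf',\qquad X'f'=0.$$
Since $\delta_{ij}(f')\neq0$ and $\delta_{ji}(f)\neq0$, the vectors $f$ and $f'$ are non-zero, and then they are linearly independent. On their span, $\sigma_{ij}$ and $\sigma_{ji}$ act as non-trivial upper and lower unitriangular matrices. These generate $\SL_2(\F_\ell)$.

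As $\ell\geq5$, the group $\PSL_2(\F_\ell)$ is non-abelian and simple. So it is normally generated by the image of $\kappa_{ij}$. Thus $\rho_\chi(\kappa_{ij})$ lies in no solvable normal subgroup of $\rho_\chi(\widetilde{\Delta})$, and (c) is proved.

\medskip
{\bf Step III}. Let $\chi$ be $(i,j)$-admissible. We claim that $\Delta$ has a finite index normal subgroup $C=C(i,j,\chi,\ell)$ with the following properties.
\begin{itemize}
\item[(d)] $\Delta/C$ is monolithic, and $\Delta_\ell\subset C$.
\item[(e)] $\Delta_{\ell'}\not\subset C$ for every prime $\ell'\equiv1\pmod p$ different from $\ell$.
\item[(f)] If the class of $\varphi\in\Aut(\pi)$ normalizes $C$, then $\chi$ vanishes on $\varphi(hU_{ij})$ for some $h\in P$.
\end{itemize}

Let $G$ be the quotient of $\rho_\chi(\widetilde{\Delta})$ by its solvable radical. All minimal normal subgroups of $G$ are non-abelian, and their product has trivial centralizer. By (c), $\kappa_{ij}$ acts non-trivially on one of them, say $S$. Let $\widetilde{C}$ be the kernel of the conjugation action of $\widetilde{\Delta}$ on $S$. Then $\kappa_{ij}\notin\widetilde{C}$ and $\ker\rho_\chi\subset\widetilde{C}$. The group $\widetilde{\Delta}/\widetilde{C}$ contains $S$ as a minimal normal subgroup with trivial centralizer, so it is monolithic.

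An element of $\widetilde{\Delta}\cap\Inn(\pi)$ acts on $V$ as an element of $P_1$. So its image is central in $\rho_\chi(\widetilde{\Delta})$, and it belongs to $\widetilde{C}$. Therefore $\widetilde{C}$ is the full preimage in $\widetilde{\Delta}$ of a normal subgroup $C$ of $\Delta$, and (d) holds.

Since $\kappa_{ij}\notin\widetilde{C}$, we have $\sigma_{ij}\notin\widetilde{C}$. By (a), $\sigma_{ij}$ has order $\ell$ modulo $\widetilde{C}$, so $\sigma_{ij}^{\ell'}\notin\widetilde{C}$. On the other hand, (a) for the prime $\ell'$ shows that the class of $\sigma_{ij}^{\ell'}$ lies in $\Delta_{\ell'}$. This gives (e).

If the class of $\varphi$ normalizes $C$, then $\varphi$ normalizes $\widetilde{C}$. By (\ref{kernels}), $\ker\rho_{\chi\varphi}\subset\widetilde{C}$, so $\rho_{\chi\varphi}(\kappa_{ij})\neq1$. Now (f) follows from (b).

\medskip
{\bf Step IV}. Let $x\in\Lambda$. Suppose that for all $i\neq j$ and every $(i,j)$-admissible $\chi$, there is a prime $\ell$ such that $x$ normalizes $C(i,j,\chi,\ell)$. We claim that $x\in E$.

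Let $\varphi$ represent $x$, and fix $i\neq j$. Let $W\subset\Hom(A,\F_p)$ be the annihilator of $U_{ij}$. By Lemma \ref{stabilizer}, the elements of $W$ that are not $(i,j)$-admissible lie in at most $2|P|$ proper subspaces of $W$. By (f), each admissible element lies in one of the $|P|$ subspaces
$$W_h=\{\chi\in W:\chi(\varphi(hU_{ij}))=0\},\qquad h\in P.$$
A vector space over $\F_p$ is not a union of fewer than $p$ proper subspaces, and $p>3|P|$. So $W_h=W$ for some $h=h_{ij}$, which means that
\begin{equation}\label{planes}
\varphi(h_{ij}U_{ij})=U_{ij}.
\end{equation}

We project (\ref{planes}) to $H_1(\pi;\F_p)$ and see that $\varphi$ preserves the plane spanned by $a_i$ and $a_j$, for all $i\neq j$. Since $d\geq3$, it preserves the line spanned by each $a_i$. The projection is injective on $U_{ij}$, so (\ref{planes}) implies
$$\varphi(h_{ij}L_i)=L_i,\qquad\varphi(h_{ij}L_j)=L_j.$$
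By Lemma \ref{stabilizer}, the set $\xi_i=\{h\in P:\varphi(hL_i)=L_i\}$ is a left coset of $\gen{a_i}$. Any two of these cosets meet, since $h_{ij}\in\xi_i\cap\xi_j$.

After composing $\varphi$ with an inner automorphism, we may assume that $h_{12}=1$. Then $\xi_1=\gen{a_1}$ and $\xi_2=\gen{a_2}$. For $k\geq3$, the coset $\xi_k$ contains elements $a_1^s$ and $a_2^t$. So $a_1^{-s}a_2^t\in\gen{a_k}$, and (\ref{independent}) gives $a_1^s=1$. Thus $1\in\xi_k$ for all $k$, that is, $\varphi$ preserves every $L_k$. Then $\varphi$ preserves the stabilizer $\gen{a_k}$ of $L_k$ in $P$, and $x\in E$.

\medskip
{\bf Step V}. It remains to construct $H$.

Let $Y\subset\Lambda$ be a finite set of coset representatives for $\Lambda(K)$. There are finitely many quadruples $(y,i,j,\chi)$ with $y\in Y$, $i\neq j$, and $\chi$ an $(i,j)$-admissible homomorphism. By Dirichlet's theorem, we can assign pairwise distinct primes $\ell\equiv1\pmod p$ to them. This gives a finite family of normal subgroups
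$$y\,C(i,j,\chi,\ell)\,y^{-1}<\Delta.$$
Each $\Delta_\ell$ is normal in $\Lambda$, so (d) and (e) show that the family satisfies both hypotheses of Lemma \ref{selfnormalizing}. Let $H$ be the resulting subgroup. Then $N_\Lambda(H)=H$.

If $x\in H$ and $y\in Y$, then Step IV applies to $y^{-1}xy$, so $x\in yEy^{-1}$. Since $\Lambda(K)\subset E$, these are all the conjugates of $E$. So $H\subset E_0\subset\Lambda(K_0)$ by Step I.

Finally, $H$ contains the intersection of the groups $\Delta_\ell$ over the chosen primes. If $r$ is the product of these primes, this intersection contains $\Lambda([K_1,K_1]K_1^r)$. So $H$ is a congruence subgroup.
\end{proof}

\section{The case of an arbitrary finite group}\label{general}

We need three results from the literature.

\begin{theorem}\label{quoted}
\begin{enumerate}
\item \emph{(Masbaum--Reid \cite{MR})} For each $g\geq3$, there are infinitely many $k$ such that $\Mod_g$ surjects onto $\PSL_k(\F_q)$ for infinitely many primes $q$.
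\item \emph{(Gilman \cite{Gil})} For each $n\geq3$, there are infinitely many $k$ such that $\Out(F_n)$ surjects onto the alternating group $A_k$ or the symmetric group $S_k$.
\item \emph{(Entin--Tsang \cite{ET})} Let $F$ be a finite group. For all sufficiently large $k$, each of the groups $G=S_k$ and $G=A_k$ has a subgroup $B$ with $N_G(B)/B\cong F$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{simplequotient}
Let $F$ be a finite group and let $R>0$. Then there exist a surjection $\rho:\Lambda^+\to S$ onto a finite simple group, and a subgroup $B<S$ of index greater than $R$, such that $N_S(B)/B\cong F$.
\end{lemma}

\begin{proof}
In the free case, $\Lambda^+$ is a perfect subgroup of index $2$ in $\Lambda$. By Theorem \ref{quoted} (2), it surjects onto $A_k$ for arbitrarily large $k$. If $F$ is trivial, we take $B=A_{k-1}$. Otherwise we take $B$ from Theorem \ref{quoted} (3). In both situations $B$ is a proper subgroup of $A_k$, so its index is at least $k$.

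In the surface case, fix $k$ as in Theorem \ref{quoted} (1), large enough that $N_{S_k}(B_0)/B_0\cong F$ for some $B_0<S_k$. Let $q>2\cdot k!+1$ be one of the corresponding primes. Let $T<\SL_k(\F_q)$ be the diagonal subgroup, and let $\widetilde{T}$ be the monomial subgroup, so that $\widetilde{T}/T\cong S_k$. Let $\widetilde{B}<\widetilde{T}$ be the preimage of $B_0$.

The $k!$-th powers of elements of $\widetilde{B}$ generate a characteristic subgroup of $\widetilde{B}$. This subgroup lies in $T$ and contains the $k!$-th powers of all elements of $T$. Since $q-1>2\cdot k!$, it acts on the $k$ coordinate axes by pairwise distinct characters. So the normalizer of $\widetilde{B}$ permutes the axes, and is contained in $\widetilde{T}$. It follows that
$$N_{\SL_k(\F_q)}(\widetilde{B})/\widetilde{B}\cong N_{S_k}(B_0)/B_0\cong F.$$
Since $\widetilde{B}$ contains the center, its image $B$ in $S=\PSL_k(\F_q)$ satisfies $N_S(B)/B\cong F$. The index of $B$ tends to infinity with $q$.
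\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
We replace $\Gamma_0$ by its intersection with the kernel of the action on $H_1(\pi;\Z/3)$, so that it is torsion-free and contained in $\Lambda^+$. By Proposition \ref{trivialtheorem}, it contains a finite index subgroup $H$ with $N_\Lambda(H)=H$. Let $D$ be the intersection of all $\Lambda$-conjugates of $H$.

Take $\rho:\Lambda^+\to S$ and $B<S$ from Lemma \ref{simplequotient}, with $R\geq[\Lambda:D]$. Then $\rho(D)$ is a non-trivial normal subgroup of $S$, so $\rho(D)=S$. Define
$$\Gamma=H\cap\rho^{-1}(B).$$
For any $h\in H$, there is an element of $hD$ in the kernel of $\rho$. Hence $\Gamma D=H$. Since $D$ is normal in $\Lambda$, every element that normalizes $\Gamma$ also normalizes $H$, and so lies in $H$. In particular $N_\Lambda(\Gamma)<\Lambda^+$. As $\rho(H)=S$, we conclude that
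$$N_\Lambda(\Gamma)/\Gamma=N_H(\Gamma)/\Gamma\cong N_S(B)/B\cong F.$$
By Theorem \ref{rigidity}, this group is $\Out(\Gamma)$. The index $[H:\Gamma]=[S:B]$ can be made arbitrarily large. So, again by Theorem \ref{rigidity}, we obtain infinitely many isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $M=\mathcal{T}_g/\Gamma_0$, take $\Gamma$ from Theorem \ref{main}, and let $\widetilde{M}=\mathcal{T}_g/\Gamma$. Since $\Gamma$ is torsion-free, $\widetilde{M}$ is a manifold with universal cover $\mathcal{T}_g$.

For $g\geq3$, the full isometry group of $\mathcal{T}_g$ is $\Lambda$. This is due to Royden \cite{Roy} for the Teichm\"uller metric, and to Masur and Wolf \cite{MW} for the Weil--Petersson metric. So both isometry groups of $\widetilde{M}$ equal $N_\Lambda(\Gamma)/\Gamma\cong F$. All these isometries are holomorphic, because $N_\Lambda(\Gamma)<\Mod_g$.

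Conversely, the Teichm\"uller metric is the Kobayashi metric \cite{Roy}. So every holomorphic or anti-holomorphic automorphism of $\widetilde{M}$ is one of these isometries. This proves (3), and shows that there is no anti-holomorphic automorphism.
\end{proof}

\section{On non-congruence subgroups and arithmetic groups}\label{arithmetic}

We first explain why the congruence hypothesis in Theorem \ref{main} is not just an artifact of the proof.

\begin{remark}
Let $\overline{\Lambda}$ be the completion of $\Lambda$ with respect to either all congruence subgroups or all finite index subgroups. Suppose that each subgroup in the family contains a self-normalizing one from the same family. A central element of $\overline{\Lambda}$ normalizes every open subgroup, so it lies in every self-normalizing open subgroup, and hence it is trivial.

Thus Proposition \ref{trivialtheorem} shows that the congruence completion of $\Lambda$ has trivial center. For mapping class groups this is known, see \cite{HM}. An extension of Theorem \ref{main} to all finite index subgroups would show that the full profinite completion has trivial center. Our method only sees congruence quotients, and gives no information on this.
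\end{remark}

Mapping class groups and $\Out(F_n)$ are often compared with $\SL_n(\Z)$. For the property studied here they behave differently.

\begin{proposition}
Let $n\geq3$ and let $p$ be an odd prime. If $\Gamma$ is a finite index subgroup of the level $p^2$ congruence subgroup of $\SL_n(\Z)$, then $\Out(\Gamma)$ is non-trivial.
\end{proposition}

\begin{proof}
Let $\overline{\Gamma}$ be the closure of $\Gamma$ in $\SL_n(\widehat{\Z})$. By the congruence subgroup property \cite{BMS}, $\overline{\Gamma}$ is open and $\Gamma=\overline{\Gamma}\cap\SL_n(\Z)$. Let $Q$ be the level $p$ subgroup of the factor $\SL_n(\Z_p)$. It is a pro-$p$ group, and $\overline{\Gamma}\cap Q$ is a proper open subgroup of it.

The group $\overline{\Gamma}$ acts on the set $Q/(\overline{\Gamma}\cap Q)$ by conjugation, through its projection to $Q$. So the number of fixed cosets is divisible by $p$. The trivial coset is fixed, hence so is the coset of some $y\in Q\setminus\overline{\Gamma}$. This $y$ normalizes $\overline{\Gamma}$.

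Choose $\gamma\in\SL_n(\Z)\cap y\overline{\Gamma}$. Then $\gamma$ normalizes $\Gamma$, $\gamma\notin\Gamma$, and $\gamma\equiv1\pmod p$. The centralizer of $\Gamma$ in $\SL_n(\Z)$ is contained in $\{\pm1\}$, and $-1\not\equiv1\pmod p$. So conjugation by $\gamma$ is not an inner automorphism of $\Gamma$.
\end{proof}

\begin{thebibliography}{BMS}

\bibitem[BMS]{BMS} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\geq3)$ and $\operatorname{Sp}_{2n}$ $(n\geq2)$}, Publ. Math. Inst. Hautes \'Etudes Sci. 33 (1967).

\bibitem[BC]{BC} M. Belolipetsky, T. Cheetham-West, \emph{Normalizers of lattices and isometry groups of arithmetic hyperbolic manifolds}, arXiv:2607.28949.

\bibitem[BL]{BL} M. Belolipetsky, A. Lubotzky, \emph{Finite groups and hyperbolic manifolds}, Invent. Math. 162 (2005).

\bibitem[BZ]{BZ} M. Boggi, P. Zalesskii, \emph{A restricted Magnus property for profinite surface groups}, Trans. Amer. Math. Soc. 371 (2019).

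\bibitem[ET]{ET} A. Entin, C. Tsang, \emph{Normalizer quotients of symmetric groups and inner holomorphs}, arXiv:2408.07133.

\bibitem[FH]{FH} B. Farb, M. Handel, \emph{Commensurations of $\Out(F_n)$}, Publ. Math. Inst. Hautes \'Etudes Sci. 105 (2007).

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Gil]{Gil} R. Gilman, \emph{Finite quotients of the automorphism group of a free group}, Canad. J. Math. 29 (1977).

\bibitem[Gre]{Gre} L. Greenberg, \emph{Maximal groups and signatures}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Stud. 79, 1974.

\bibitem[Gri]{Gri} H. B. Griffiths, \emph{Automorphisms of a $3$-dimensional handlebody}, Abh. Math. Sem. Univ. Hamburg 26 (1964).

\bibitem[GL]{GL} F. Grunewald, A. Lubotzky, \emph{Linear representations of the automorphism group of a free group}, Geom. Funct. Anal. 18 (2009).

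\bibitem[HW]{HW} C. Horbez, R. D. Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[HM]{HM} Y. Hoshi, S. Mochizuki, \emph{Topics surrounding the combinatorial anabelian geometry of hyperbolic curves I: inertia groups and profinite Dehn twists}, Adv. Stud. Pure Math. 63 (2012).

\bibitem[Iva]{Iva} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Int. Math. Res. Not. 1997, no. 14.

\bibitem[Jar]{Jar} M. Jarden, \emph{Normal automorphisms of free profinite groups}, J. Algebra 62 (1980).

\bibitem[Koj]{Koj} S. Kojima, \emph{Isometry transformations of hyperbolic $3$-manifolds}, Topology Appl. 29 (1988).

\bibitem[LR]{LR} D. D. Long, A. W. Reid, \emph{On asymmetric hyperbolic manifolds}, Math. Proc. Cambridge Philos. Soc. 138 (2005).

\bibitem[Loo]{Loo} E. Looijenga, \emph{Prym representations of mapping class groups}, Geom. Dedicata 64 (1997).

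\bibitem[MR]{MR} G. Masbaum, A. W. Reid, \emph{All finite groups are involved in the mapping class group}, Geom. Topol. 16 (2012).

\bibitem[MW]{MW} H. Masur, M. Wolf, \emph{The Weil--Petersson isometry group}, Geom. Dedicata 93 (2002).

\bibitem[Roy]{Roy} H. L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in: Advances in the theory of Riemann surfaces, Ann. of Math. Stud. 66, 1971.

\end{thebibliography}

\end{document}
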